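\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=2.6cm]{geometry}
\newcommand{\F}{\mathcal F}
\newcommand{\Q}{\mathcal Q}
\newcommand{\A}{\mathcal A}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}
\title{The pomeron and its daughters\\ in closed bosonic string theory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We compute in closed form the couplings of the pomeron and of all its daughters to any two states of the closed bosonic string in flat space. We obtain the propagator of the daughters as an explicit finite sum of products of transverse Virasoro generators. We prove that these couplings and this propagator give the Regge expansion of every four-point sphere amplitude to all orders in $1/s$. We determine the exact number of Reggeons needed at each order.
\end{abstract}

\section{Introduction}

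Let two closed strings in arbitrary excited states collide,
$$A+B\rightarrow A'+B'.$$
We use the mostly plus metric and set $\alpha'=2$, so a state of level $N_i$ has $m_i^2=2(N_i-1)$. With $p_1=p_A$, $p_2=-p_{A'}$, $p_3=-p_B$ and $p_4=p_{B'}$, the momentum transfer and the invariants are
\begin{equation}
q=p_1+p_2=p_3+p_4,\qquad s=-(p_1-p_3)^2,\qquad t=-q^2 .
\end{equation}
Light-cone components are defined so that $v\cdot w=v^+w^-+v^-w^++\vec v\cdot\vec w$. For $t\ne0$ we choose a frame with $q^\pm=0$ and write
\begin{equation}
q=\rho\,e,\qquad h=\frac{\rho^2}{2},\qquad \nu=1-h=1+\frac{\alpha' t}{4},
\end{equation}
where $e$ is a transverse unit vector. Put $k=(\vec p_1-\vec p_2)/2$ and $k'=(\vec p_3-\vec p_4)/2$. The mass-shell conditions give $q\cdot k=N_2-N_1$ and $q\cdot k'=N_4-N_3$, that is
\begin{equation}\label{k}
k=k_\perp+\frac{N_2-N_1}{\rho}\,e,\qquad k'=k'_\perp+\frac{N_4-N_3}{\rho}\,e ,
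\end{equation}
with $k_\perp$ and $k'_\perp$ orthogonal to $e$. The large components are $P=p_1^+=-p_2^+$ and $P'=p_3^-=-p_4^-$. In terms of $S=PP'$,
\begin{equation}\label{sigma}
\sigma\equiv p_1\cdot p_3=\frac{s-m_1^2-m_3^2}{2}=S+\vec p_1\cdot\vec p_3+\frac{\kappa\kappa'}{S},
\end{equation}
where $\kappa=1-N_1-\vec p_1^{\,2}/2$ and $\kappa'=1-N_3-\vec p_3^{\,2}/2$. The Regge limit is $S\to\infty$ at fixed $q,k,k'$. It boosts the pair $(1,2)$ against the pair $(3,4)$.

Regge theory leads one to expect an expansion with factorized coefficients,
\begin{equation}\label{regge}
\A\sim\sum_{m\ge0}S^{2\nu-m}\sum_{I,J=1}^{D_m}\gamma^I_{34}\,\Pi^{(m)}_{IJ}(t)\,\gamma^J_{12}.
\end{equation}
The term $m=0$ is the pomeron. We call the exchanges with $m\ge1$ its daughters. They are counted as eigenstates of the boost, so they include the Lorentz descendants of higher trajectories as well as new trajectories. To know the amplitude in this form one needs the couplings $\gamma$, the propagator $\Pi$ and the degeneracy $D_m$.

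The term $m=0$ is well understood. Its vertex operator was constructed in \cite{ABC,BPST}, and Fazio \cite{Fazio} tabulated its couplings to pairs of closed bosonic string states with $N_i\le3$. For arbitrary levels the coupling is a matrix element of the eikonal operator of \cite{ACV} between DDF states, as shown by D'Appollonio, Di Vecchia, Russo and Veneziano \cite{DDRV}. Subleading terms of the operator product have been kept for the lowest states in \cite{FP}. At integer spin, whole subleading trajectories can be built depth by depth \cite{MS,BFP,BM}.

The closest work is that of Cantoni, Komatsu and Lee \cite{CKL}. They expand the cylinder amplitude between boosted D-branes over on-shell strings of non-integer spin, and construct vertex operators for its terms with the DDF formalism. These operators form towers $l=1,2,\dots$. The first tower is headed by the pomeron, and the others are related to the sister trajectories. They also treat the disk two-point amplitude, and argue that the towers $l\ge2$ are absent from tree amplitudes of low multiplicity. We therefore claim no novelty for the existence of subleading Reggeon vertex operators, or for their counting in one chiral sector.

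Here we determine all the ingredients of (\ref{regge}), for every $m$ and any four external states. The result is
\begin{equation}\label{main}
\A\sim-\frac{\pi^2e^{-i\pi\nu}}{\sin\pi\nu}\sum_{n,\tilde n\ge0}S^{2\nu-n-\tilde n}\,
\pair{\chi^{(n)}_{34}}{K_n\chi^{(n)}_{12}}\,
\pair{\tilde\chi^{(\tilde n)}_{34}}{K_{\tilde n}\tilde\chi^{(\tilde n)}_{12}} .
\end{equation}
The coupling $\chi^{(n)}$ is a level $n$ state of 24 transverse oscillators, given by (\ref{chi}), and tildes denote right-movers. The propagator $K_n$ is the operator (\ref{K}). To our knowledge the general daughter couplings, the propagator, the all-order formula (\ref{main}) and the exact value of $D_m$ are new.

Section two constructs the vertex operators and computes their couplings. Section three derives the propagator and proves (\ref{main}). Section four shows that no smaller set of Reggeons will do, and section five discusses the result.

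\section{Couplings of the daughters in flat space}

We work with one chiral sector until the end of section three. The field $\phi^\mu=iX_L^\mu$ obeys $\phi^\mu(z)\phi^\lambda(w)\sim\eta^{\mu\lambda}\ln(z-w)$ and has modes $\partial\phi=\sum\alpha_mz^{-m-1}$. The vertex operator of a state $\psi$ is $Y(\psi,z)$. The symmetric bilinear form $\pair{\cdot}{\cdot}$ pairs states of equal momentum, with $\alpha_m^T=\alpha_{-m}$ and unit norm for ground states. Momenta may be complex. A state is physical if $L^{\rm tot}_m\psi=\delta_{m0}\psi$ for $m\ge0$. It is null if it is also orthogonal to all physical states.

For $m\geq1$ set $a_m=\alpha^+_{-m}/m$ and $b_m=\alpha^-_{-m}/m$, and let $a(z)=\sum a_mz^m$. Then $\alpha^-_m=\partial/\partial a_m$ and $\alpha^+_m=\partial/\partial b_m$. We split $L_m^{\rm tot}=L_m^\parallel+L_m$, where the $L_m$ are the transverse generators, with $c=24$. At momentum $q$ and for $m\ge0$,
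\begin{equation}\label{Lpar}
L_m^\parallel=\sum_{r\ge1}r\left(a_r\frac{\partial}{\partial a_{r+m}}+b_r\frac{\partial}{\partial b_{r+m}}\right)+\sum_{r=1}^{m-1}\frac{\partial^2}{\partial b_r\,\partial a_{m-r}} .
\end{equation}
At this momentum the boost generator $J$ is the number of $b$'s minus the number of $a$'s. It commutes with $L^{\rm tot}_m$.

Let $\F_n$ be the level $n$ subspace of the transverse Fock space of momentum $q$, and let $\Q_n\subset\F_n$ be the kernel of $L_1$. With the coherent states
$$O_\xi=\exp\Big(\sum_{m\ge1}\frac{\xi_m\cdot\vec\alpha_{-m}}{m}\Big)|q\rangle$$
we represent $\chi\in\F_n$ by the polynomial $\chi(\xi)=\pair{O_\xi}{\chi}$. This amounts to replacing $\vec\alpha_{-m}$ by $\xi_m$. Writing $\xi_0=q$, we have
\begin{equation}\label{L1}
L_1=\sum_{m\ge0}(m+1)\,\xi_m\cdot\frac{\partial}{\partial\xi_{m+1}} .
\end{equation}
The term $m=0$ is $\rho\,\partial/\partial y$, with $y=e\cdot\xi_1$, and no other term differentiates with respect to $y$. So $L_1\chi=0$ is a recursion for the coefficients of $\chi$ in powers of $y$, and the coefficient of $y^0$ is free. Restriction to $y=0$ therefore identifies $\Q_n$ with the level $n$ polynomials in the remaining variables. In particular $\Q_n$ has a basis with coefficients polynomial in $1/\rho$, and its dimension $d_n$ is given by
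\begin{equation}\label{dn}
\sum_{n\ge0}d_nx^n=(1-x)\prod_{m\ge1}(1-x^m)^{-24}=1+23x+300x^2+2876x^3+\dots
\end{equation}

The chiral half of the pomeron vertex operator is $(\partial\phi^+)^\nu e^{q\cdot\phi}$, that is, the state $a_1^\nu|q\rangle$. Since $a_1$ is treated as invertible, $a(z)$ can serve as a local coordinate on the world-sheet. This is the idea behind the light-cone gauge and the DDF construction, applied here at $p^+=0$.

We use the standard action of coordinate changes on states \cite{LPP,FBZ}. Write $f(z)=f_1z+f_2z^2+\dots$ as $f=f_1\exp(\sum_{m\ge1}v_mz^{m+1}\partial_z)\,z$ and define
\begin{equation}
R(f)=\exp\Big(-\sum_{m\ge1}v_mL_m\Big)f_1^{-L_0}.
\end{equation}
Then $R(f\circ g)=R(g)R(f)$, and infinitesimally
\begin{equation}\label{dR}
\delta f=z^{m+1}f'\ \Rightarrow\ \delta R(f)=-L_mR(f),\qquad
\delta f=f^2\ \Rightarrow\ \delta R(f)=-R(f)L_1 .
\end{equation}
To each $O\in\F_n$ we associate the state
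\begin{equation}\label{V}
V_O=a_1\,R(a)\,O=a_1^{\nu-n}\,R(a/a_1)\,O .
\end{equation}
On functions of the $a_r$ alone, (\ref{Lpar}) is the variation $\delta a=z^{m+1}a'$. By (\ref{dR}), $R(a)O$ is annihilated by all $L^{\rm tot}_m$ with $m\ge0$. The extra factor $a_1$ raises the weight to one, so $V_O$ is physical for every $t$. It has $J=-(\nu-n)$. For $n=0$ it is the pomeron, and for $O=\epsilon\cdot\vec\alpha_{-1}|q\rangle$ it is
$$a_1^{\nu-1}\Big(\epsilon\cdot\vec\alpha_{-1}-\frac{a_2}{a_1}\,\epsilon\cdot q\Big)|q\rangle .$$
Each ratio $a_m/a_1$ in (\ref{V}) comes with operators that lower the level by $m-1\ge1$. Hence, when $\nu=N$ is an integer with $N\ge2n$, $V_O$ is an ordinary string state of level $N$.

For the external strings we use the DDF operators \cite{DDF}. We need the no-ghost theorem \cite{noghost} in the following form. Given a momentum on the mass shell of level $N$ and a null vector not orthogonal to it, the physical states modulo null states form the level $N$ subspace of the Fock space of the 24 associated DDF oscillators. This extends to complex vectors, because a complex Lorentz transformation maps the momentum and the (rescaled) null vector to real ones.

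For legs 1 and 2 we take $A^i_{-r}=\oint\frac{dz}{2\pi i}\,\partial\phi^i\,e^{-r\phi^+/p^+}$. For legs 3 and 4 we exchange $+$ and $-$. Each leg is then labelled by a transverse oscillator state $u_i$, and no generality is lost. The states $\psi_1$ and $\psi_2$ contain no $b_m$, and they reduce to $u_1$ and $u_2$ when the $a_m$ are set to zero. A boost changes $P$ and leaves the labels $u_i$ fixed.

We now compute the coupling $\pair{V_O}{Y(\psi_1,1)\psi_2}$, first at $\nu=N\ge2n$. Let $\Omega$ be the reflection $\phi\to-\phi$ combined with the sign $(-1)^{\rm level}$. Then $\pair{\Omega\psi}{Y(\psi',1)\psi''}$ is the usual three-point function with insertions at $\infty,1,0$. On physical states it is cyclically symmetric, because $z\to1/(1-z)$ permutes these points. Moreover $\Omega V_O=V_{\Omega O}$. Indeed $\Omega$ sends $L_m\to(-1)^mL_m$ and $a(z)\to-a(-z)$, and the two changes cancel in $R(a)$. Thus
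\begin{equation}
\pair{V_O}{Y(\psi_1,1)\psi_2}=\pair{\Omega\psi_2}{Y(V_{\Omega O},1)\psi_1}.
\end{equation}
The only longitudinal oscillators on the right are the $\alpha_m^+$. They commute with each other, so those with $m\ne0$ can be dropped. This replaces $\phi^+(z)$ by $P\ln z$, and the function $a(z)$ of the operator inserted at the point 1 by $P\ln(1+z)$. We obtain
\begin{equation}\label{coupling}
\pair{V_O}{Y(\psi_1,1)\psi_2}=P^{\nu-n}\,\big\langle\Omega u_2,\,Y\big(R(\ln(1+z))\,\Omega O,1\big)u_1\big\rangle\equiv P^{\nu-n}\,\pair{O}{\chi_{12}^{(n)}} .
\end{equation}
The middle expression is a matrix element of the local operator $\Omega O$ on the light-cone cylinder. It makes sense for every $\nu$ and defines the vector $\chi^{(n)}_{12}\in\F_n$.

To evaluate it, let $D_u=\sum_{m\ge0}\xi_m\partial_u^m/m!$, so that $O_\xi$ corresponds to ${:}\exp D_u\cdot\phi(u){:}$ at $u=0$. If $g$ is the inverse function of $f$, the change of normal ordering gives
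\begin{equation}\label{reorder}
R(f)O_\xi\ \longleftrightarrow\ \exp\Big[\frac12D_u\cdot D_v\ln\frac{g(u)-g(v)}{u-v}\Big]\;{:}\exp D_u\cdot\phi(g(u)){:}\ \Big|_{u=v=0}.
\end{equation}
In our case $g(u)=e^u-1$, and with the Bernoulli numbers $B_{2j}$,
$$\ln\frac{e^u-e^v}{u-v}=\frac{u+v}{2}+\sum_{j\ge1}\frac{B_{2j}\,(u-v)^{2j}}{2j\,(2j)!}.$$
The exponent of the prefactor in (\ref{reorder}) is therefore $\frac12\xi_0\cdot\xi_1+\beta(\xi)$, where
\begin{equation}\label{beta}
\beta(\xi)=\sum_{j\ge1}\frac{B_{2j}}{4j}\,[r^{2j}]\;\xi(r)\cdot\xi(-r),\qquad
\xi(r)=q+\sum_{m\ge1}\xi_m\frac{r^m}{m!},
\end{equation}
and $[r^{2j}]$ extracts a Taylor coefficient. Once moved to the point 1, the remaining exponent is
$$D_u\cdot\phi(e^u)=\xi_0\cdot\vec x+\xi_1\cdot\vec\alpha_0+\sum_{r\ge1}\frac{\xi(r)\cdot\vec\alpha_{-r}-\xi(-r)\cdot\vec\alpha_r}{r},$$
with $\vec x$ the zero mode of $\vec\phi$.

Finally, $\Omega$ acts by $\xi_m\to(-1)^{m+1}\xi_m$ for $m\ge0$. It sends $\xi(r)\to-\xi(-r)$ and preserves $\beta$. The zero modes then combine into $\xi_1\cdot(\vec p_1-q/2)=\xi_1\cdot k$. Take as generating states $u_1=\exp\sum\epsilon_r\cdot\vec\alpha_{-r}/r$ and $u_2=\exp\sum\eta_r\cdot\vec\alpha_{-r}/r$. The sum $\chi_{12}=\sum_n\chi_{12}^{(n)}$ is
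\begin{equation}\label{chi}
\boxed{\ \chi_{12}(\xi)=\exp\Big\{\beta(\xi)+k\cdot\xi_1+\sum_{r\ge1}\frac1r\Big[\epsilon_r\cdot\xi(r)+(-1)^r\eta_r\cdot\big(\xi(-r)-\epsilon_r\big)\Big]\Big\}\ }
\end{equation}
Here one extracts the coefficient of the desired monomial in $\epsilon_r,\eta_r$, and then fixes $k$ by (\ref{k}). The part of level $n$, with $\xi_m$ counted as level $m$, is $\chi^{(n)}_{12}$. The same formula with $k'$ gives $\chi_{34}$.

By (\ref{L1}), $L_1\xi(r)=r\,\xi(r)$, and so $L_1\beta=0$. Hence $L_1\chi_{12}=(q\cdot k+N_1-N_2)\chi_{12}=0$, which shows that $\chi_{12}^{(n)}\in\Q_n$.

We list some pairs of states with their couplings. For two tachyons,
\begin{equation}\label{tach}
\chi^{(0)}=1,\qquad\chi^{(1)}=k\cdot\xi_1,\qquad\chi^{(2)}=\tfrac12(k\cdot\xi_1)^2+\tfrac1{24}(q\cdot\xi_2-\xi_1^2).
\end{equation}
For an arbitrary state and a tachyon,
\begin{equation}\label{onetach}
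u_1=\prod_j\alpha^{i_j}_{-r_j},\quad u_2=1:\qquad\chi=e^{\beta+k\cdot\xi_1}\prod_j\xi^{i_j}(r_j).
\end{equation}
For $u_1=(\epsilon\cdot\vec\alpha_{-1})^{N_1}$ and $u_2=(\eta\cdot\vec\alpha_{-1})^{N_2}$, which lie on the leading trajectory when $\epsilon^2=\eta^2=0$,
\begin{equation}\label{leading}
\chi=e^{\beta+k\cdot\xi_1}\sum_j j!\binom{N_1}{j}\binom{N_2}{j}(\epsilon\cdot\eta)^j\big(\epsilon\cdot\xi(1)\big)^{N_1-j}\big(-\eta\cdot\xi(-1)\big)^{N_2-j}.
\end{equation}

At level $n=0$ one has $\xi(r)=q$, and (\ref{chi}) reduces to the eikonal operator of \cite{ACV,DDRV}. The product $\chi^{(0)}\tilde\chi^{(0)}$ is the coefficient $C_{12}$ of \cite{Fazio}, up to the factors of $i$ in $\phi=iX_L$. It reproduces the entries given there for a tachyon and a leading trajectory state. For two massless states we find $\chi^{(0)}=\epsilon\cdot\eta-\epsilon\cdot q\,\eta\cdot q$, so the cross terms have the opposite sign to those printed in \cite{Fazio}.

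Some transitions have no pomeron coupling, and for them the daughters give the leading behaviour. An example is $u_1=\alpha^i_{-1}\alpha^j_{-2}-\alpha^j_{-1}\alpha^i_{-2}$ with $u_2=1$. Here $\chi^{(0)}=0$ and $\chi^{(1)}=q^i\xi_1^j-q^j\xi_1^i$.

\section{Regge behaviour to all orders}

The proof of (\ref{main}) rests on one observation. After a Gamma function is removed, each coefficient of the Regge expansion is a Laurent polynomial in $\rho$. It is therefore fixed by its values on the poles at large integer $\nu$, where only ordinary string states are exchanged. Throughout, $e$, $k_\perp$, $k'_\perp$ and the $u_i$ are held fixed.

The chiral four-point function is
\begin{equation}\label{Fx}
F(x)=\pair{Y(\psi_3,1)\psi_4}{Y(\psi_1,x)\psi_2}=x^{-\nu-1}(1-x)^{-\sigma-M}\sum_{j\ge0}c_jx^j .
\end{equation}
By Wick's theorem $M$ can be taken to be an integer for which the sum is finite. The $c_j$ are Laurent polynomials in $\rho$ and, by boost invariance, in $S$. No negative $j$ occurs, because the level $N$ component of $Y(\psi_1,x)\psi_2$ is proportional to $x^{N-\nu-1}$. Integrating term by term, with the usual analytic continuation,
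\begin{equation}\label{A}
I\equiv\int_0^1dx\,F(x)=\sum_jc_j\,\Gamma(j-\nu)\,\frac{\Gamma(1-M-\sigma)}{\Gamma(1-M-\sigma+j-\nu)} .
\end{equation}
For $|\arg z|\le\pi-\delta$, the ratio $\Gamma(z+c)/\Gamma(z+c')$ has an asymptotic expansion $z^{c-c'}\sum_lg_lz^{-l}$, with $g_l$ polynomial in $c$ and $c'$ \cite{TE}. Also $\Gamma(j-\nu)/\Gamma(-\nu)$ is a polynomial in $\nu$. Inserting (\ref{sigma}), we get for $\delta\le\arg S\le\pi-\delta$
\begin{equation}\label{fn}
\frac{I}{\Gamma(-\nu)}\sim(-S)^\nu\sum_{n\ge n_0}f_n(\rho)\,S^{-n},
\end{equation}
where $n_0$ is some integer and the $f_n$ are Laurent polynomials in $\rho$.

Now let $\nu\to N$, an integer $N\geq2$, so that $\rho=i\sqrt{2N-2}$. The pole of $I$ is ${\rm Res}_{x=0}F/(N-\nu)$, and that of $\Gamma(-\nu)$ is $(-1)^N/[N!\,(N-\nu)]$. The left side of (\ref{fn}) becomes a Laurent polynomial in $S$, so the expansion is exact:
\begin{equation}
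\sum_nf_nS^{N-n}=N!\,\pair{\Phi_{34}}{\Phi_{12}},\qquad\Phi_{12}={\rm Res}_{x=0}\,Y(\psi_1,x)\psi_2 ,
\end{equation}
and similarly for $\Phi_{34}$. These states have level $N$. They are physical, because the contour integral of a weight one primary commutes with $L^{\rm tot}_m$.

By boost covariance $\Phi_{12}=\sum_nP^{N-n}\Phi_{12}^{(n)}$, where $\Phi^{(n)}_{12}$ is physical, independent of $P$, and has $J=N-n$. Likewise $\Phi_{34}=\sum_nP'^{\,N-n}\Phi_{34}^{(n)}$ with $J=-(N-n)$. At level $N$ we have $|J|\le N$, and the bilinear form pairs $J$ with $-J$. Hence at $\nu=N$
\begin{equation}\label{fN}
f_n=0\quad(n<0),\qquad f_n=N!\,\pair{\Phi^{(n)}_{34}}{\Phi^{(n)}_{12}}\quad(n\ge0).
\end{equation}
From now on we fix $n\geq0$ and take $N\ge\max(2n,2)$.

We first count the physical states of momentum $q$ with $J=N-n$, modulo null states. Apply the no-ghost theorem with the null vector $e+ie'$, where $e'$ is a transverse unit vector orthogonal to $e$. For each mode number $m$ there is one DDF oscillator with $J=1$, one with $J=-1$, and 22 with $J=0$. They contribute $m-1$, $m+1$ and $m$ respectively to $n=N-J$. The oscillator with $m=1$, $J=1$ contributes nothing to $n$. Every other oscillator contributes at least half its level. For $N\ge2n$ we may therefore choose these others freely, with total contribution $n$, and fill the remaining level with the first one. The number of states is the coefficient of $x^n$ in
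$$\prod_{m\ge1}(1-x^m)^{-23}\prod_{m\ge2}(1-x^m)^{-1},$$
which is $d_n$. Such character counting is standard \cite{HFT}, and this product is the $l=1$ function in eq.~(2.51) of \cite{CKL}.

Next we construct a basis of these states dual to the $V_O$. For $\chi\in\Q_n$ and a parameter $\lambda\neq0$, consider
\begin{equation}
w(\lambda)=e^{\lambda b_1}R(\zeta)\,\chi,\qquad\zeta(z)=\frac{z}{\lambda-z\,a(z)} .
\end{equation}
On $e^{\lambda b_1}$ times a function of the $a_r$, the generator (\ref{Lpar}) with $m\ge1$ acts as the variation
$$\delta a=z^{m+1}a'+\lambda z^{m-1}-\lambda\,\delta_{m1}.$$
Since $-1/\zeta=a-\lambda/z$, this means $\delta\zeta=z^{m+1}\zeta'-\lambda\,\delta_{m1}\,\zeta^2$. Equation (\ref{dR}) then gives
\begin{equation}
L^{\rm tot}_m\,w(\lambda)=\lambda\,\delta_{m1}\,e^{\lambda b_1}R(\zeta)\,L_1\chi=0,\qquad m\ge1 .
\end{equation}
To expand in $\lambda$, define operators $R_\mu$ by
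\begin{equation}\label{Rmu}
R\Big(\frac{z}{1-z\,a(z)}\Big)=\sum_\mu a^\mu R_\mu=1-a_1L_2-a_2L_3-a_3L_4+\frac{a_1^2}{2}(L_2^2+L_4)+\dots
\end{equation}
Here $\mu=(\mu_1,\mu_2,\dots)$ is a multi-index, $a^\mu=\prod a_r^{\mu_r}$ and $|\mu|=\sum\mu_r$. The operator $R_\mu$ lowers the level by $\sum(r+1)\mu_r$, so only finitely many act nontrivially on $\F_n$, and they have $|\mu|\le n/2$. Because $L_0=1-N+n$ on $\F_n$,
$$w(\lambda)=e^{\lambda b_1}\sum_\mu\lambda^{1-N+n-|\mu|}\,a^\mu R_\mu\chi .$$
The coefficient of $\lambda^1$ is
\begin{equation}\label{W}
W_\chi=\sum_\mu\frac{b_1^{\,N-n+|\mu|}}{(N-n+|\mu|)!}\;a^\mu R_\mu\chi .
\end{equation}
It has level $N$, so it is physical, and it has $J=N-n$.

The state $V_O$ contains no $b_r$, so only the term $\mu=0$ of (\ref{W}) pairs with it. That term selects $a_1^{N-n}O$ from (\ref{V}), and we find
\begin{equation}\label{dual}
\pair{V_O}{W_\chi}=\pair{O}{\chi},\qquad O\in\F_n,\quad\chi\in\Q_n .
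\end{equation}
Since $V_O$ is physical, $W_\chi$ is null only if $\chi=0$. The $W_\chi$ thus span $d_n$ dimensions modulo null states, which by our count is the whole space. Every physical state $\Psi$ of momentum $q$ with $J=N-n$ therefore has the form
\begin{equation}\label{basis}
\Psi=W_\chi+\text{null},\qquad\text{with }\chi\in\Q_n\text{ and }\pair{O}{\chi}=\pair{V_O}{\Psi}\ \text{ for all }O\in\F_n .
\end{equation}
Let a prime on $V$ or $W$ denote the exchange $a\leftrightarrow b$. Comparing (\ref{basis}) with (\ref{coupling}), we obtain, modulo null states,
\begin{equation}\label{Phi}
\Phi_{12}^{(n)}=W_{\chi^{(n)}_{12}},\qquad\Phi_{34}^{(n)}=W'_{\chi^{(n)}_{34}} .
\end{equation}

It remains to pair these two states. The oscillator algebra gives
$$\pair{a_1^{j'}b^{\mu'}}{b_1^{j}a^\mu}=j!\,\delta_{jj'}\,\omega_\mu\,\delta_{\mu\mu'},\qquad\omega_\mu=\prod_r\frac{\mu_r!}{r^{\mu_r}} .$$
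Hence $\pair{W'_{\chi'}}{W_\chi}=\pair{\chi'}{K_n\chi}$ at $\nu=N$, where
\begin{equation}\label{K}
\boxed{\ K_n=\sum_\mu\frac{\omega_\mu}{\Gamma(\nu-n+|\mu|+1)}\;R_\mu^TR_\mu\ }
\end{equation}
and $L_m^T=L_{-m}$. The first cases are $K_0=1/\Gamma(\nu+1)$, $K_1=1/\Gamma(\nu)$ and
\begin{align}
K_2&=\frac1{\Gamma(\nu-1)}+\frac{L_{-2}L_2}{\Gamma(\nu)},\nonumber\\
K_3&=\frac1{\Gamma(\nu-2)}+\frac{L_{-2}L_2+\frac12L_{-3}L_3}{\Gamma(\nu-1)},\\
K_4&=\frac1{\Gamma(\nu-3)}+\frac{L_{-2}L_2+\frac12L_{-3}L_3+\frac13L_{-4}L_4}{\Gamma(\nu-2)}+\frac{(L_{-2}^2+L_{-4})(L_2^2+L_4)}{2\,\Gamma(\nu-1)} .\nonumber
\end{align}

Equations (\ref{fN}) and (\ref{Phi}) show that
\begin{equation}\label{identity}
f_n(\rho)=\Gamma(\nu+1)\,\pair{\chi^{(n)}_{34}}{K_n\chi^{(n)}_{12}}
\end{equation}
at $\rho=i\sqrt{2N-2}$ for all large $N$. The right side is a Laurent polynomial in $\rho$, by (\ref{k}), (\ref{chi}) and $|\mu|\le n$. So is the left side. Two Laurent polynomials that agree at infinitely many points are equal, and (\ref{identity}) holds for all $\rho\ne0$. In the same way $f_n\equiv0$ for $n<0$. Using $\Gamma(-\nu)\Gamma(1+\nu)=-\pi/\sin\pi\nu$, we have proved
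\begin{equation}\label{open}
I\sim-\frac{\pi}{\sin\pi\nu}\,(-S)^\nu\sum_{n\ge0}S^{-n}\,\pair{\chi^{(n)}_{34}}{K_n\chi^{(n)}_{12}} .
\end{equation}

We now combine the two chiral sectors. For level-matched states $\psi_i\otimes\tilde\psi_i$, which span the spectrum, the sphere amplitude without its coupling constant is $\A=\int d^2x\,F(x)\tilde F(\bar x)$, with $d^2x=d\,{\rm Re}\,x\;d\,{\rm Im}\,x$. When $c-\tilde c$ and $d-\tilde d$ are integers, one has \cite{KLT}
$$\int d^2x\,x^{c-1}\bar x^{\tilde c-1}(1-x)^{d-1}(1-\bar x)^{\tilde d-1}=\frac{\sin\pi c\,\sin\pi d}{\sin\pi(c+d)}\,B(c,d)\,B(\tilde c,\tilde d),$$
where $B$ is Euler's Beta function. The trigonometric factor is the same for all terms of (\ref{Fx}), so
\begin{equation}
\A=-\frac{\sin\pi\nu\,\sin\pi\sigma}{\sin\pi(\sigma+\nu)}\;I\,\tilde I .
\end{equation}
For $\delta\le\arg S\le\pi-\delta$, the ratio $\sin\pi\sigma/\sin\pi(\sigma+\nu)$ equals $e^{i\pi\nu}$ up to exponentially small terms, and $(-S)^\nu=e^{-i\pi\nu}S^\nu$. Substituting (\ref{open}) gives (\ref{main}). We have established the following.

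\medskip
\noindent\emph{For any four physical states and any $\nu\notin\mathbb Z$, the series (\ref{main}) is the asymptotic expansion of the sphere amplitude in the sector $\delta\le\arg S\le\pi-\delta$. Truncating it at $n+\tilde n\le m$ leaves an error $O(S^{2\nu-m-1})$.}
\medskip

Four tachyons provide an independent check. In that case $I/\Gamma(-\nu)=\Gamma(1-\sigma)/\Gamma(1-\sigma-\nu)$. With $\hat\sigma=\sigma+(\nu-1)/2=S+k\cdot k'+\kappa\kappa'/S$, Stirling's formula gives $(-\hat\sigma)^\nu[1-\nu(\nu^2-1)/(24\hat\sigma^2)+\dots]$. Therefore
\begin{equation}\label{check}
f_0=1,\qquad f_1=\nu\,k\cdot k',\qquad f_2=\frac{\nu(\nu-1)}2(k\cdot k')^2+\nu\kappa\kappa'-\frac{\nu(\nu^2-1)}{24}.
\end{equation}
The first two values agree at once with (\ref{tach}) and (\ref{identity}). For the third we use $k^2=2-2\kappa-h/2$ and the fact that there are 24 transverse dimensions, and find
$$L_2\chi_{12}^{(2)}=-\kappa-\frac h{12},\qquad\pair{\chi^{(2)}_{34}}{\chi^{(2)}_{12}}=\frac{(k\cdot k')^2}2+\frac{\kappa+\kappa'-1}{12}+\frac{7h}{144}.$$
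The right side of (\ref{identity}) is $\nu(\nu-1)\pair{\chi^{(2)}_{34}}{\chi^{(2)}_{12}}+\nu(\kappa+h/12)(\kappa'+h/12)$. With $h=1-\nu$ this is the value of $f_2$ in (\ref{check}).

\section{Degeneracy of the daughters}

At order $S^{2\nu-m}$, formula (\ref{main}) factorizes through the space $\bigoplus_{n+\tilde n=m}\Q_n\otimes\Q_{\tilde n}$. We show that no smaller space suffices. This needs two facts: the propagator is nondegenerate, and the couplings fill the space.

For the first fact we invert $K_n$. Write $R(z+\sum_{r\ge2}a_rz^r)=\sum_\mu a^\mu T_\mu$, where now $\mu_1=0$. Then $V_O=\sum_\mu a_1^{\nu-n-|\mu|}a^\mu T_\mu O$. At $\nu=N\ge\max(2n,2)$ the Gram matrix of the vertex operators is
\begin{equation}\label{G}
\pair{V_{O'}}{V'_O}=\pair{O'}{G_nO},\qquad G_n=\sum_\mu\omega_\mu\,\Gamma(\nu-n-|\mu|+1)\;T_\mu^TT_\mu .
\end{equation}
Apply (\ref{basis}) to $\Psi=V'_O$. It shows that $G_nO\in\Q_n$ and that $V'_O=W_{G_nO}$ modulo null states. Pairing this with $W'_\chi$ and using the primed version of (\ref{dual}), we get
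\begin{equation}\label{inverse}
L_1G_nO=0,\qquad\pair{\chi}{K_nG_nO}=\pair{\chi}{O}\qquad(O\in\F_n,\ \chi\in\Q_n).
\end{equation}
The operators $\Gamma(\nu+1)K_n$ and $G_n/\Gamma(\nu+1)$ are rational in $\rho$, with poles only at integer $\nu$. The space $\Q_n$ has a basis polynomial in $1/\rho$. So (\ref{inverse}), being true at infinitely many $\rho$, holds for all $\nu\notin\mathbb Z$.

Suppose $\chi\in\Q_n$ satisfies $\pair{\chi}{K_n\chi'}=0$ for all $\chi'\in\Q_n$. Taking $\chi'=G_nO$ gives $\pair{\chi}{O}=0$ for all $O$, so $\chi=0$. Thus $K_n$ is nondegenerate on $\Q_n$. It is the inverse of the Gram matrix of the $V_O$, with $O$ taken modulo $L_{-1}\F_{n-1}$.

For the second fact, fix $\rho\ne0$ and $m$, and discard all terms of total level above $m$. Let $E$ be the span of the closed string couplings $\chi_{12}\tilde\chi_{12}$ in the finite-dimensional space $\bigoplus_{n+\tilde n\le m}\Q_n\otimes\Q_{\tilde n}$. Take leg 2 to be a tachyon and $k_\perp=0$. By (\ref{onetach}), $E$ contains
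\begin{equation}\label{span}
e^{\beta+\tilde\beta+k\cdot(\xi_1+\tilde\xi_1)}\prod_j\xi^{i_j}(r_j)\prod_l\tilde\xi^{\,\tilde\imath_l}(\tilde r_l),\qquad k=-\frac e\rho\sum_jr_j ,
\end{equation}
for all positive integers obeying level matching, $\sum r_j=\sum\tilde r_l$. We take both products nonempty.

The truncated expression (\ref{span}) is a polynomial in the $r_j$ and $\tilde r_l$. The positive integer points include all lattice points of an open cone in the level-matching hyperplane. A polynomial that vanishes on them vanishes on the whole hyperplane. Any linear functional that annihilates $E$ therefore annihilates (\ref{span}) at all complex points of the hyperplane, so these values also lie in $E$. We choose points with $\sum r_j=\sum\tilde r_l=0$. There $k=0$, and the left and right factors can be varied independently.

Take arbitrary $r_1,\dots,r_p$ with sum $\Sigma$, and meet the constraint by adding $\ell$ factors $e\cdot\xi(-\Sigma/\ell)/\rho$. As $\ell\to\infty$ the product of the added factors tends to $\exp(-\Sigma\,e\cdot\xi_1/\rho)$, coefficient by coefficient. We do the same for the right-movers. The limit lies in $E$, since $E$ is finite-dimensional.

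Now restrict to $e\cdot\xi_1=e\cdot\tilde\xi_1=0$. By section two this identifies each $\Q_n\otimes\Q_{\tilde n}$ with polynomials in the remaining variables. The limit becomes $e^{\beta+\tilde\beta}\prod\xi^{i_j}(r_j)\prod\tilde\xi^{\,\tilde\imath_l}(\tilde r_l)$, with no constraint on the arguments. Its Taylor coefficients in the $r_j$ and $\tilde r_l$ give $e^{\beta+\tilde\beta}$ times an arbitrary monomial. Since $\beta$ has no constant term, these span all polynomials of level at most $m$. Hence $E$ is the whole space. The same argument applies to the pair $(3,4)$, and we conclude as follows.

\medskip
\noindent\emph{Let $\nu\notin\mathbb Z$. Regard the coefficient of $S^{2\nu-m}$ in the sphere amplitude as a matrix between pairs of states $(1,2)$ and pairs $(3,4)$. Its rank is exactly $D_m=\sum_{n+\tilde n=m}d_nd_{\tilde n}$, where}
\begin{equation}\label{Dm}
\sum_{m\ge0}D_mx^m=(1-x)^2\prod_{j\ge1}(1-x^j)^{-48}=1+46x+1129x^2+19552x^3+\dots
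\end{equation}
\emph{No factorization (\ref{regge}) with fewer terms exists.}

\section{Conclusions and discussions}

The table of pomeron couplings in \cite{Fazio}, and its extension to all levels through the eikonal operator, form the first term of an expansion that can be written down completely. Each daughter is a local operator of the transverse theory, taken modulo total derivatives, and its coupling is the matrix element (\ref{coupling}) on the light-cone cylinder. The propagator (\ref{K}) does not depend on the external states and requires no matrix inversion. Any order of the Regge expansion of any four-point sphere amplitude thus follows from (\ref{chi}) and (\ref{K}) by finite oscillator algebra. Equation (\ref{open}) gives the same result for the ordered open string amplitude, in units $\alpha'=1/2$.

No sister trajectory appears in (\ref{main}), in agreement with the argument of \cite{CKL}. On the other hand, section four shows that all the daughters counted by (\ref{Dm}) are needed, including those with $n\ne\tilde n$. They can already be distinguished in transitions between excited strings and tachyons.

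Our results concern four-point amplitudes on the sphere in flat space, and the series is established as an asymptotic one. We have not treated the warped background considered in \cite{BPST,Fazio}, higher genus, or higher multiplicity, where sisters are expected to contribute. The construction uses only the transverse Virasoro algebra and the no-ghost theorem. This suggests an analogue for the superstring, with $\phi^+$ and its fermionic partner as local supercoordinates, but we have not derived it.

\end{document}
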